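\documentclass{article}

\usepackage{latexsym,amssymb}
\newcommand{\Irr}{{\rm Irr}}
\title{\bf Truncated characters, and a conjecture of Qian on the element orders and character codegrees of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}

\medskip
The codegree of an irreducible character $\chi$ of a finite group $G$ is the integer $[G:\ker\chi]/\chi(1)$. G. Qian conjectured that the order of each element of $G$ divides some codegree. This was known for solvable groups and for groups with trivial Fitting subgroup. In this note, we prove it for all finite groups.

\medskip
The main step is a result on projective representations: for each cyclic subgroup $C$ of $G$, every twisted complex group algebra of $G$ has a simple module whose dimension divides $[G:C]$.

\medskip
The proof uses generalized characters obtained by truncation to sections, Frobenius' theorem on roots, and the classification of finite simple groups.
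\end{abstract}

\section{Notation and Introduction}%1

\medskip
Throughout, $G$ is a finite group. The order of $g \in G$ is $o(g)$, and for a prime $p$, its $p$-part and $p'$-part are $g_{p}$ and $g_{p'}$. We use the same subscripts for positive integers. We let $v_{p}$ be an extension of the $p$-adic valuation to the algebraic numbers, with $v_{p}(p)=1$. When $N \lhd G$ and $\theta \in \Irr(N)$, the set of irreducible characters of $G$ lying over $\theta$ is $\Irr(G|\theta)$. For $\chi \in \Irr(G)$, we often use the fact that
$$\omega_{\chi}(g) = \frac{[G:C_{G}(g)]\chi(g)}{\chi(1)}$$
is an algebraic integer. Other standard character theory may be found in [7].

\medskip
The \emph{codegree} of $\chi$ is ${\rm cod}(\chi) = [G:\ker\chi]/\chi(1)$. Given $g \in G$, some codegree is divisible by every prime divisor of $o(g)$. This was proved by Qian [13] for solvable groups, and by I.M. Isaacs [8] in general. Qian conjectured that some codegree is divisible by $o(g)$ itself, and he proved this for solvable groups in [14]. The conjecture was verified for symmetric and alternating groups by E. Giannelli [5], and for almost simple groups by S.Y. Madanha [10]. The strongest earlier result known to us is that of Z. Akhlaghi, E. Pacifici and L. Sanus [1], who proved the conjecture when $F(G)=1$, and reduced the general case to groups with solvable socle. We prove:

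\medskip
\noindent {\bf Theorem A:} \emph{For each element $g$ of a finite group $G$, there is $\chi \in \Irr(G)$ such that $o(g)$ divides ${\rm cod}(\chi)$.}

\medskip
Once a character of the socle has been chosen, we need a character of $G$ above it whose degree is under control at all primes simultaneously. This is provided by:

\medskip
\noindent {\bf Theorem B:} \emph{Let $N \lhd G$, and let $g \in G$ fix $\theta \in \Irr(N)$. Then there is $\chi \in \Irr(G|\theta)$ such that $\chi(1)/\theta(1)$ divides $[G:N\langle g \rangle]$.}

\medskip
When $N$ is central, this is the statement on twisted group algebras given in the abstract.

\medskip
Some of our arguments resemble the work of G.R. Robinson [15] on the class function which counts the $p$-elements in the centralizer of each $p$-regular element. That function is a permutation character with its values on $p$-singular elements deleted. It remains a generalized character because Frobenius' theorem makes its values divisible by the $p$-parts of the centralizer orders, and Robinson treats the other $p'$-sections by induction from centralizers. We apply similar operations to characters lying over a given central character. Truncation to a $p'$-section controls $\chi(1)$ at one prime of our choice (Section 2). Frobenius' theorem controls the remaining primes, provided that they divide $o(g)$ to a small power (Section 3).

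\medskip
In Section 4, we reduce Theorem B to central extensions of almost simple groups. We use explicit characters for the infinite families. Sections 2 and 3 deal with the sporadic groups and the exceptional covering groups, and no character degree of those groups is needed.

\section{Truncation to sections}%2

\medskip
In this section, $Z$ is a central subgroup of $G$, and $\lambda \in \Irr(Z)$. Recall that $\chi(1)$ divides $[G:Z]$ for each $\chi \in \Irr(G)$. The first lemma is known (see [12]). We include the proof, which is the truncation argument of Section 1 of [15], and which goes back to Brauer.

\medskip
\noindent {\bf Lemma 2.1:} \emph{Let $Q$ be the Sylow $p$-subgroup of $Z$, and let $\chi \in \Irr(G)$ satisfy $\chi(1)_{p} = [G:Z]_{p}$. Define $\chi^{\circ}$ on $G/Q$ by $\chi^{\circ}(sQ)=\chi(s)$ for $p$-regular $s \in G$, and $\chi^{\circ}=0$ elsewhere. Then $\chi^{\circ} \in \Irr(G/Q)$, and $\chi(h)=0$ whenever $h_{p} \notin Z$.}

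\medskip
\noindent {\bf Proof:} The preimage of a nilpotent subgroup of $G/Q$ has the form $P \times F$, where $P$ is a $p$-group and $F$ is a $p'$-group. For $s \in F$, the integrality of $\omega_{\chi}(s)$ shows that $\chi(s)/[P:Q]$ is an algebraic integer. Since $|F|$ is prime to $p$, it follows that ${\rm Res}^{G}_{F}(\chi)/[P:Q]$ is a character of $F$. The restriction of $\chi^{\circ}$ to $(P/Q) \times F$ is induced from this character. By Brauer's characterization of characters, $\chi^{\circ}$ is a generalized character. It has positive degree, and
$$\langle \chi^{\circ},\chi^{\circ} \rangle = \frac{1}{|G|}\sum_{h\,:\,h_{p} \in Q}|\chi(h)|^{2} \leq 1 .$$
Equality must hold, and both claims follow.

\medskip
We call $y \in G$ \emph{good} if no other element of $yZ$ is conjugate to $y$. If $[y,c] \in Z$, then the order of $[y,c]$ divides both $o(yZ)$ and $|Z \cap G'|$. Hence $y$ is good whenever these two integers are coprime.

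\medskip
\noindent {\bf Lemma 2.2:} \emph{Let $g \in G$, and suppose that $y = g_{p'}$ is good. Then there is $\chi \in \Irr(G|\lambda)$ such that $\chi(y) \neq 0$ and $\chi(1)_{p}$ divides $[G:Z\langle g \rangle]$.}

\medskip
\noindent {\bf Proof:} Let $A = Z\langle g \rangle$ and $B = Z\langle g_{p} \rangle$. Extend $\lambda$ to a linear character $\mu$ of the Abelian group $A$, and set
$$f = \sum_{\nu \in \Irr(A/B)} \overline{\nu(y)}\,\nu\mu .$$
Then $f$ agrees with $[A:B]\mu$ on $yB$, and vanishes elsewhere. A conjugate of $y$ which lies in $yB$ is $p$-regular, so lies in $yZ$, and is therefore $y$ itself. Hence
$${\rm Ind}_{A}^{G}(f)(y) = [C_{G}(y):B]\,\mu(y).$$

\medskip
Now ${\rm Ind}_{A}^{G}(f)$ is a combination of members of $\Irr(G|\lambda)$ with algebraic integer coefficients. So one such $\chi$ has $v_{p}(\chi(y)) \leq v_{p}([C_{G}(y):B])$. In particular, $\chi(y) \neq 0$. The integrality of $\omega_{\chi}(y)$ gives $v_{p}(\chi(1)) \leq v_{p}([G:B]) = v_{p}([G:A])$.

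\medskip
A second truncation sometimes removes the need for goodness.

\medskip
\noindent {\bf Lemma 2.3:} \emph{Suppose that $o(gZ)$ is $p^{a}$ or $p^{a}q$, where $p$ and $q$ are distinct primes. Then some $\chi \in \Irr(G|\lambda)$ has degree dividing $[G:Z\langle g \rangle]$.}

\medskip
\noindent {\bf Proof:} In the first case, $g_{p'}$ is central, and Lemma 2.2 applies. In the second case, let $Q$ be the Sylow $q$-subgroup of $Z$. Let $\lambda' \in \Irr(Z/Q)$ agree with $\lambda$ on the $q$-regular elements of $Z$. The image of $y=g_{p'}$ in $G/Q$ is good, since it has order $q$ modulo the $q'$-group $Z/Q$. By Lemma 2.2, there is $\psi \in \Irr(G/Q\,|\,\lambda')$ such that $\psi(y) \neq 0$ and $\psi(1)_{p}$ divides $[G:Z\langle g \rangle]$.

\medskip
Define $\Theta(h) = |G|_{q}\lambda(h_{q})\psi(h)$ if $h_{q} \in Q$, and $\Theta(h)=0$ otherwise. Consider a nilpotent subgroup $P \times F$ of $G$, where $P$ is a $q$-group containing $Q$ and $F$ is a $q'$-group. The restriction of $\Theta$ to it is the character
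$$\frac{|G|_{q}}{[P:Q]}\;{\rm Ind}_{Q}^{P}(\lambda) \times {\rm Res}^{G}_{F}(\psi).$$
Hence $\Theta$ is a generalized character. Its constituents lie over $\lambda$, and $\Theta(1)_{p}=\psi(1)_{p}$. So one of its constituents $\chi$ has $\chi(1)_{p} \leq \psi(1)_{p}$.

\medskip
If $\chi(1)_{q} = [G:Z]_{q}$, then Lemma 2.1 (for the prime $q$) gives $\langle \Theta,\chi \rangle = |G|_{q}\langle \psi,\chi^{\circ} \rangle$. This is zero, because $\chi^{\circ}$ is irreducible and vanishes at $yQ$, while $\psi$ does not. Thus $q$ divides $[G:Z]/\chi(1)$, and $\chi$ is as required.

\medskip
For Theorem A, we also need a variant which produces a non-trivial character. The argument is classical.

\medskip
\noindent {\bf Lemma 2.4:} \emph{Let $G = M\langle g \rangle$ with $M \lhd G$, and let $p$ divide $|C_{M}(g)|$. Then some non-trivial $\theta \in \Irr(M)$ extends to $\chi \in \Irr(G)$ such that $\chi(g) \neq 0$ and $\chi(1)_{p}$ divides $[M:C_{M}(g)]$.}

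\medskip
\noindent {\bf Proof:} An irreducible character which does not vanish at $g$ is irreducible on $M$. Each $g$-stable $\theta \in \Irr(M)$ has $[G:M]$ extensions, all with the same absolute value at $g$. Choosing one extension $\hat{\theta}$ for each, the column orthogonality relation becomes $\sum_{\theta}|\hat{\theta}(g)|^{2} = |C_{M}(g)|$. The trivial character contributes $1$, so $v_{p}(\hat{\theta}(g))=0$ for some non-trivial $\theta$. The class of $g$ has $[M:C_{M}(g)]$ elements, and the integrality of $\omega_{\hat{\theta}}(g)$ gives the result.

\section{Root counting and characters of small defect}%3

\medskip
T. Wilde [18] conjectured that $o(g)$ divides $|G|/\chi(1)$ whenever $\chi \in \Irr(G)$ and $\chi(g) \neq 0$. We need only a small case of this. We obtain it by estimating the contribution of a union of $p$-sections to $\langle \chi,\chi \rangle$, a method which originates with Brauer (compare also [18]).

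\medskip
We use Frobenius' theorem in the following form (see Section 11.2 of [17]): if $n$ divides $|G|$ and $\eta$ is a character of $G$, then $\sum_{h^{n}=1}\eta(h)$ is a rational integer divisible by $n$. We also use three facts about a character $\chi$ in a $p$-block with defect group $D$:

\medskip
\noindent i) If $\chi(g) \neq 0$, then $g_{p}$ is conjugate to an element of $D$ ([11], 5.9).

\noindent ii) If $v_{p}(\omega_{\chi}(h))=0$, then a conjugate of $D$ centralizes $h$ ([11], 4.4).

\noindent iii) If $D$ is Abelian, then $(|G|/\chi(1))_{p}=|D|$ (Kessar and Malle [9]).

\medskip
\noindent {\bf Theorem 3.1:} \emph{Let $\chi \in \Irr(G)$ and $\chi(g) \neq 0$. Write $o(g)_{p}=p^{k}$ and $(|G|/\chi(1))_{p}=p^{d}$. If $k>d$, then $k \leq 2d-2$, and $k \leq 2d-3$ when $p=2$. In particular, $k \leq d$ whenever $k \leq 3$ or $p^{k}=16$.}

\medskip
\noindent {\bf Proof:} Suppose that $k>d$. Let $X$ be the set of $h \in G$ with $o(h)_{p}=p^{k}$, and let $\Sigma = \sum_{h \in X}|\chi(h)|^{2}$. Apply Frobenius' theorem to $\chi\overline{\chi}$ with $n = p^{k}|G|_{p'}$ and with $n = p^{k-1}|G|_{p'}$. This shows that $\Sigma$ is an integer multiple of $|G|_{p'}$. Since $0<\Sigma<|G|$, we have $v_{p}(\Sigma/|G|) \leq -1$. Letting $h$ run over representatives of the classes in $X$, we see that
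$$E = \sum_{h}|C_{G}(h)|\,|\omega_{\chi}(h)|^{2} = \left(\frac{|G|}{\chi(1)}\right)^{2}\frac{\Sigma}{|G|}$$
is a rational integer with $v_{p}(E) \leq 2d-1$.

\medskip
For $h \in X$, we have $|C_{G}(h)|_{p} \geq p^{k}$. Suppose that $|C_{G}(h)|_{p} \leq p^{k+1}$. A Sylow $p$-subgroup of $C_{G}(h)$ then has a central subgroup of index at most $p$, so is Abelian. If $v_{p}(\omega_{\chi}(h))=0$, then $D$ is Abelian by ii), and $p^{d}=|D| \geq p^{k}$ by iii) and i), a contradiction. Hence, for such $h$, the number $\omega_{\chi}(h)$ lies in every prime ideal over $p$. Each term of $E$ therefore has valuation greater than $k$, and $k+1 \leq 2d-1$.

\medskip
Now let $p=2$. The terms with $|C_{G}(h)|_{2}>2^{k}$ have valuation greater than $k+1$. Let $\Gamma$ be the group of automorphisms of the $|G|$-th cyclotomic field which fix its roots of unity of odd order. This $2$-group permutes the remaining classes. The $\Gamma$-average of a root of unity is that root or zero, so $\Gamma$-averages of integers of this field are algebraic integers.

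\medskip
Suppose that the $\Gamma$-orbit of the class of $h$ has length $2^{s}$. The sum of $|\omega_{\chi}|^{2}$ over this orbit is $2^{s}$ times the $\Gamma$-average of $|\omega_{\chi}(h)|^{2}$, so it is divisible by $4$ if $s \geq 2$. If $s \leq 1$, then $\omega_{\chi}(h)$ lies in a field in which $2$ has ramification index $2^{s}$. So $|\omega_{\chi}(h)|^{2}$ is divisible by $2^{2-s}$, and the orbit sum is again divisible by $4$. Hence $v_{2}(E)>k+1$, and $k+2 \leq 2d-1$.

\medskip
Finally, since $d \leq k-1$, these bounds give $k \geq 4$, and $k \geq 5$ when $p=2$.

\medskip
If $Z \leq Z(G)$ and $p$ does not divide $|Z \cap G'|$, then each linear character of the Sylow $p$-subgroup $Q$ of $Z$ extends to $G$. After multiplying $\chi$ by a linear character, we may apply Theorem 3.1 to $G/Q$. This gives:

\medskip
\noindent {\bf Corollary 3.2:} \emph{Let $Z \leq Z(G)$, and let $p$ be a prime not dividing $|Z \cap G'|$. Let $\chi \in \Irr(G)$ and $\chi(y) \neq 0$. If $o(yZ)_{p} \leq p^{3}$ or $o(yZ)_{p}=16$, then $\chi(1)_{p}$ divides $[G:Z\langle y \rangle]$.}

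\section{Some reductions}%4

\medskip
The Clifford theory in this section is of a familiar kind (compare [1] and [14]). Suppose that $Z \leq Z(G)$, that $Z \leq M \lhd G$, and that $\lambda \in \Irr(Z)$ and $g \in G$. We write
$$m = [M \cap Z\langle g \rangle : Z],$$
and we let $r(\theta)$ be the length of the $\langle g \rangle$-orbit of $\theta \in \Irr(M|\lambda)$. Note that $r(\theta)$ divides $o(gM)$, and that $o(gZ)=m\,o(gM)$. We call $\theta$ \emph{suitable for $g$} if
$$m\,r(\theta)\,\theta(1) \ \mbox{ divides } \ [M:Z].$$
The irreducible characters of $H=M\langle g \rangle$ over $\theta$ have degree $r(\theta)\theta(1)$. Hence $\theta$ is suitable exactly when that degree divides $[H:Z\langle g \rangle]$.

\medskip
\noindent {\bf Lemma 4.1:} \emph{Let $A$ be a transitive Abelian group of permutations of a finite set $\Omega$. Then each permutation $\beta$ of $\Omega$ which normalizes $A$ has a cycle of length dividing $|\Omega|$.}

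\medskip
\noindent {\bf Proof:} We may identify $\Omega$ with $A$, and $\beta$ with an affine map. This is the product of affine maps of the Sylow subgroups, so we may suppose that $A$ is a $p$-group. Then $\beta_{p'}$ has a fixed point, namely the average of one of its orbits. The $\beta$-cycle through that point has $p$-power length at most $|A|$.

\medskip
\noindent {\bf Lemma 4.2:} \emph{Suppose that $M/Z$ is the direct product of non-Abelian simple groups $L_{1}/Z,\ldots,L_{t}/Z$, permuted cyclically by $g$. Then there is a group $L_{1}\langle g_{1} \rangle$, in which $L_{1}$ is normal of index $o(gM)/t$ and $Z$ is central, with the following properties. We have $[L_{1} \cap Z\langle g_{1} \rangle:Z]=m$, and if $\theta_{1} \in \Irr(L_{1}|\lambda)$ is suitable for $g_{1}$, then some $\theta \in \Irr(M|\theta_{1})$ is suitable for $g$.}

\medskip
\noindent {\bf Proof:} The $L_{i}$ centralize one another, so the members of $\Irr(M|\lambda)$ are the products of members of the sets $\Irr(L_{i}|\lambda)$. Write $o(gM)=te$ and $l=g^{te}$. Choose $x \in L_{1}$ so that $xZ$ is the first component of $lZ$. Since $g$ centralizes $l$, we have
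$$l \in Z\,x\,x^{g}\cdots x^{g^{t-1}},$$
and conjugating by $g$ gives $x^{g^{t}}=x$. Also $g^{te}$ acts on $L_{1}$ as $x$ does. Hence there is a cyclic extension $L_{1}\langle g_{1} \rangle$ of degree $e$, in which $g_{1}$ acts on $L_{1}$ as $g^{t}$ does and $g_{1}^{e}=x$. We have $o(xZ)=o(lZ)=m$.

\medskip
Let $\theta_{1}$ be suitable, with orbit length $r$. Then $mr$ divides $c=[L_{1}:Z]/\theta_{1}(1)$. Write $t=t_{0}t_{1}$, where $t_{1}$ is the largest divisor of $t$ prime to $r$, and set $u=g^{t_{0}r}$. The elements $g^{j}u^{i}$ with $0 \leq j<t_{0}$ and $0 \leq i<t_{1}$ carry $L_{1}$ to each of the $t$ factors once. Let $\theta$ be the product of the corresponding conjugates of $\theta_{1}$. Since $u^{t_{1}}=g^{tr}$ fixes $\theta_{1}$, the element $u$ fixes $\theta$. Now $t_{0}$ divides $r^{t-1}$, so $m\,r(\theta)$ divides $mr^{t}$, which divides $c^{t}=[M:Z]/\theta(1)$.

\medskip
Suppose now that $(G,N,\theta,g)$ is a counterexample to Theorem B with $[G:N]$ minimal. By the Clifford correspondence, $\theta$ is $G$-stable. Passing to an isomorphic character triple ([7], 11.28), we may suppose that $N=Z$ is central, and that the given character is a faithful linear character $\lambda$. Clearly $G \neq Z$. Let $M/Z$ be any minimal normal subgroup of $G/Z$, and let $H=M\langle g \rangle$.

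\medskip
We first show that no $\varphi \in \Irr(M|\lambda)$ is suitable for $g$. Otherwise, let $r=r(\varphi)$. By minimality, applied to $(G,M,\varphi,g^{r})$, some $\chi \in \Irr(G|\varphi)$ has degree dividing $\varphi(1)\,r\,[G:H]$. This divides $[G:Z\langle g \rangle]$, a contradiction. By minimality again, applied to $(H,Z,\lambda,g)$, it follows that $H=G$.

\medskip
Suppose that $M/Z$ is an elementary Abelian $p$-group, and let $Y=Z(M)$. Since $\lambda$ is faithful, each extension of $\lambda$ to $Y$ lies under a unique irreducible character of $M$, and this has degree $[M:Y]^{1/2}$. Extend $\lambda$ to $U = Y \cap Z\langle g \rangle$, a subgroup centralized by $g$. The further extensions to $Y$ are permuted regularly by $\Irr(Y/U)$. By Lemma 4.1, some $\varphi \in \Irr(M|\lambda)$ has $r(\varphi)$ dividing $[Y:U]$. Also $m/[U:Z]$ is $1$ or $p$, and it is $1$ if $M=Y$, so it divides $[M:Y]^{1/2}$. Thus $\varphi$ is suitable, a contradiction.

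\medskip
Hence $M/Z$ is non-Abelian. The quotient of $G/Z$ by any minimal normal subgroup is cyclic, so $M/Z$ is the only one, and has trivial centralizer. Its simple factors are permuted transitively by $\langle g \rangle$. If there were more than one, then minimality and Lemma 4.2 would provide a suitable character. We have shown:

\medskip
\noindent {\bf Corollary 4.3:} \emph{If Theorem B is false, then there is a counterexample $(G,Z,\lambda,g)$ as follows. The subgroup $Z$ is central and $\lambda$ is faithful. We have $G=L\langle g \rangle$, where $S=L/Z$ is non-Abelian simple and $S \leq G/Z \leq {\rm Aut}(S)$. No member of $\Irr(L|\lambda)$ is suitable for $g$.}

\section{Groups of Lie type}%5

\medskip
Let ${\bf G}$ be a simple, simply connected algebraic group in characteristic $p$, with a Steinberg endomorphism $F$ such that $K={\bf G}^{F}$ is quasisimple. Every simple group of Lie type has the form $K/Z(K)$, apart from the Tits group, which we count as sporadic. We use the following facts.

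\medskip
\noindent i) $Z(K)$ is the $p'$-part of the Schur multiplier of $K/Z(K)$. Every automorphism of $K/Z(K)$ lifts to $K$, and is induced by a bijective endomorphism of ${\bf G}$ commuting with $F$. The diagonal automorphisms form an Abelian normal subgroup of ${\rm Out}(K)$. (See Sections 2.5 and 6.1 of [6].)

\medskip
\noindent ii) Let ${\bf T}$ be an $F$-stable maximal torus, and let $\mu \in \Irr({\bf T}^{F})$. The constituents of $R_{\bf T}^{\bf G}(\mu)$ lie in one rational Lusztig series $\mathcal{E}$, labelled by an element of the dual torus. Let ${\bf C}$ be the centralizer of that element in the dual group, and let $a=[{\bf C}^{F}:{\bf C}^{\circ F}]$. All members of $\mathcal{E}$ lie over the restriction of $\mu$ to $Z(K)$, and $1_{K} \in \mathcal{E}$ only if $\mu=1$. The semisimple characters in $\mathcal{E}$ form one orbit of length $a$ under diagonal automorphisms. Each such $\theta$ satisfies
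$$|K|/\theta(1) = |K|_{p}\;a\;|{\bf C}^{\circ F}|_{p'},$$
which is a multiple of $|K|_{p}\,a\,|{\bf T}^{F}|$. (See Chapters 13 and 14 of [4], and Sections 11 and 15 of [2].)

\medskip
\noindent iii) A bijective endomorphism commuting with $F$ permutes the semisimple characters, and permutes the rational series compatibly with its action on the pairs $({\bf T},\mu)$. (See 13.22 and Chapter 14 of [4].)

\medskip
\noindent {\bf Theorem 5.1:} \emph{Let $\alpha \in {\rm Aut}(K)$, and let $s \in K$ be semisimple with $\alpha(s) \in sZ(K)$. Let $\mu_{0}$ be an $\alpha$-stable linear character of $U=Z(K)\langle s \rangle$. Then there is $\theta \in \Irr(K)$, lying over the restriction of $\mu_{0}$ to $Z(K)$, whose $\langle \alpha \rangle$-orbit has length $r$ with $r\,|U|\,|K|_{p}$ dividing $|K|/\theta(1)$. If $\mu_{0} \neq 1$, then $\theta$ may be chosen non-trivial.}

\medskip
\noindent {\bf Proof:} Extend $\alpha$ to ${\bf G}$ as in i). The group $C_{\bf G}(s)$ is connected reductive, since ${\bf G}$ is simply connected, and it is stable under $F$ and $\alpha$. Its maximally split tori are conjugate under $C_{K}(s)$. Composing $\alpha$ with conjugation by an element of $C_{K}(s)$ changes neither its action on $U$ nor its action on $\Irr(K)$. So we may suppose that $\alpha$ stabilizes such a torus ${\bf T}$. This is a maximal torus of ${\bf G}$, and $U \leq T={\bf T}^{F}$.

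\medskip
By Lemma 4.1, some extension $\mu$ of $\mu_{0}$ to $T$ has orbit length $r_{1}$ dividing $[T:U]$. By iii), $\alpha^{r_{1}}$ permutes the $a$ semisimple characters attached to $({\bf T},\mu)$. By Lemma 4.1 again, one of them, say $\theta$, is fixed by $\alpha^{r_{1}a}$. Then $r|U|$ divides $a|T|$, and the result follows from ii).

\medskip
\noindent {\bf Corollary 5.2:} \emph{Let $G=L\langle g \rangle$, where $L \lhd G$, $Z \leq Z(G)$ and $L/Z \cong K/Z(K)$. Suppose that $p$ does not divide $|Z \cap L'|$. Then for each $\lambda \in \Irr(Z)$, some $\theta \in \Irr(L|\lambda)$ is suitable for $g$. If $Z=1$ and $|L \cap \langle g \rangle|$ is not a power of $p$, then $\theta$ may be chosen non-trivial.}

\medskip
\noindent {\bf Proof:} We have $L=L'Z$. By i), $L'$ is a quotient of $K$, and the action of $g$ lifts to an automorphism $\alpha$ of $K$. Choose $l \in L'$ with $Z\langle l \rangle = L \cap Z\langle g \rangle$, and let $s \in K$ be a semisimple preimage of $l_{p'}$. The image of $U=Z(K)\langle s \rangle$ in $L'$ is Abelian, and is centralized by $g$. Let $\mu_{0}$ be inflated from a linear character of this image which agrees with $\lambda$ on $Z \cap L'$. In the situation of the last claim, we may take $\mu_{0} \neq 1$.

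\medskip
The character given by Theorem 5.1 may be viewed as a character of $L'$, and it extends uniquely to $\theta \in \Irr(L|\lambda)$. Since $m=o(lZ)$ divides $[U:Z(K)]\,|K|_{p}$, this $\theta$ is suitable.

\section{The remaining covering groups, and Theorem B}%6

\medskip
Let $(G,Z,\lambda,g)$, $L$ and $S$ be as in Corollary 4.3. We aim for a contradiction. Since $L=L'Z$, the group $G/L'$ is Abelian, so $G'=L'$. Set $z=|Z \cap G'|$. Then $\lambda$ determines a character of order $z$ of the Schur multiplier of $S$, and this character is fixed by $G/L \leq {\rm Out}(S)$.

\medskip
If $z=1$, then the linear extension of $\lambda$ to $L$ is suitable. Hence $z>1$. By Corollary 5.2, if $S$ is of Lie type in characteristic $p$, then $p$ divides $z$.

\medskip
Suppose that $S=A_{n}$ with $n \geq 8$, so that $z=2$. A basic spin character $\theta \in \Irr(L|\lambda)$ has degree $2^{h-1}$, where $h=\lfloor n/2 \rfloor$ (see [16]). Let $2^{k}$ be the largest power of $2$ not exceeding $n$. Since $k \geq 3$ and $h \geq 2^{k-1}$, we have
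$$v_{2}(|S|/\theta(1)) = v_{2}(h!) \geq 2^{k-1}-1 \geq k .$$
So the exponent of $S_{n}$ divides $|S|/\theta(1)$. Since $m\,r(\theta)$ divides $o(gZ)$, the character $\theta$ is suitable, a contradiction.

\medskip
By the classification, $S$ is now sporadic, or $A_{7}$, or one of the finitely many groups of Lie type with an exceptional multiplier. We take the following information from Section 6.1 and Table 6.3.1 of [6], and from the class lists in [3].

\medskip
\noindent a) $z$ divides $12$, and $G/L$ is a $2$-group. Indeed, ${\rm Out}(S)$ is a $2$-group unless $S$ is ${\rm PSL}(3,4)$, ${\rm PSU}(6,2)$, $\Omega^{+}(8,2)$, ${\rm Sz}(8)$ or ${}^{2}E_{6}(2)$. In those cases, $z$ is even, $|{\rm Out}(S)|_{2'}=3$, and an outer automorphism of order $3$ acts without non-trivial fixed points on the $2$-part of the multiplier.

\medskip
\noindent b) $S$ has no element of order $q^{4}$ for an odd prime $q$. This holds for all sporadic groups, whatever their multipliers.

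\medskip
\noindent c) If $3$ divides $z$, then one of the following holds.

\medskip
\noindent c1) $S$ is $A_{6}$, ${\rm PSL}(3,4)$ or ${\rm PSU}(4,3)$. The odd element orders of $S$ are among $1,3,5,7,9$, and ${\rm Aut}(S)$ has no element of order $36$.

\medskip
\noindent c2) $S$ is $A_{7}$, $M_{22}$, $Suz$, $Fi_{22}$, ${\rm PSU}(6,2)$, $\Omega(7,3)$, ${}^{2}E_{6}(2)$, $J_{3}$, $McL$, $O'N$, $Fi_{24}'$ or $G_{2}(3)$. The involutions of ${\rm Out}(S)$ invert the $3$-part of the multiplier, so $G=L$. Also $S$ has no element of order $32$.

\medskip
\noindent d) In case c2), if $6$ divides $z$, then $S$ is one of the first seven groups listed. Its element orders divisible by $6$ are among $6,12,18,24,30$. Order $30$ occurs only for $Fi_{22}$ and ${}^{2}E_{6}(2)$, in which an element of order $5$ has centralizer $C_{5} \times S_{5}$ and $C_{5} \times A_{8}$ respectively.

\medskip
Let $n=o(gZ)$. By Lemma 2.3, $n$ is neither a prime power nor the product of a prime power and a prime. Together with a), this excludes c1). Two cases remain.

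\medskip
\noindent {\bf Case 1:} $\gcd(n,z)$ is not divisible by $6$.

\medskip
Let $p=3$ if $3$ divides $\gcd(n,z)$, and let $p=2$ otherwise. Then $y=g_{p'}$ has order prime to $z$ modulo $Z$, so is good. By Lemma 2.2, there is $\chi \in \Irr(G|\lambda)$ such that $\chi(y) \neq 0$ and $\chi(1)_{p}$ divides $[G:Z\langle g \rangle]$.

\medskip
Let $q \neq p$ be a prime divisor of $n$. Then $q$ does not divide $z$, and $o(yZ)_{q}=n_{q}$. If $q$ is odd, then $n_{q} \leq q^{3}$ by a) and b). If $q=2$, then $p=3$, so that c2) holds and $n_{2} \leq 16$. By Corollary 3.2, $\chi(1)_{q}$ divides $[G:Z\langle g \rangle]$. Hence $\chi(1)$ divides $[G:Z\langle g \rangle]$, a contradiction.

\medskip
\noindent {\bf Case 2:} $\gcd(n,z)$ is divisible by $6$.

\medskip
By d) and Lemma 2.3, we have $n=30$. Let $y=g_{2'}$, and let $C/Z$ be the centralizer in $S$ of $g_{5}Z$. If $[y,c] \in Z$, then $y$ and $c$ lie in $C$, so that $[y,c] \in Z \cap C'$. By d), the Schur multiplier of $C/Z$ has order $2$, so $|Z \cap C'| \leq 2$. But the order of $[y,c]$ divides $15$. Hence $y$ is good.

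\medskip
By Lemma 2.2, there is $\chi \in \Irr(G|\lambda)$ with $\chi(y) \neq 0$ and $[G:Z]/\chi(1)$ even. By Lemma 2.1, $[G:Z]/\chi(1)$ is also divisible by $3$ and by $5$. This contradiction completes the proof of Theorem B.

\section{Element orders and codegrees}%7

\medskip
We need one more statement about simple groups. Related statements are the basis of [1] and [10], but our proof does not depend on them.

\medskip
\noindent {\bf Lemma 7.1:} \emph{Let $S$ be a non-Abelian simple group, and let $\beta \in {\rm Aut}(S)$ with $m=|S \cap \langle \beta \rangle|>1$. Then some non-trivial $\theta \in \Irr(S)$ is suitable for $\beta$ (with $Z=1$).}

\medskip
\noindent {\bf Proof:} Note that $m$ divides $|C_{S}(\beta)|$. If $m$ is a prime power, we may therefore use Lemma 2.4. Suppose that it is not. If $S$ is of Lie type, then Corollary 5.2 applies.

\medskip
Let $S=A_{n}$ with $n \geq 7$. Since $m$ is the order of a permutation and is not a prime power, each prime power dividing $m$ is at most $n-2$. Hence $m$ divides $(n-2)!/2$. The non-trivial constituent of the natural permutation character is $\beta$-stable of degree $n-1$, so it is suitable.

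\medskip
Finally, let $S$ be sporadic, so that $|{\rm Out}(S)| \leq 2$. Let $p$ be the least prime divisor of $m$, and take $\theta$ and $\chi \in \Irr(S\langle \beta \rangle)$ as in Lemma 2.4. Then $\theta$ is $\beta$-stable, and $m_{p}$ divides $|S|/\theta(1)$. Any other prime divisor $q$ of $m$ is odd, and $m_{q}=o(\beta)_{q} \leq q^{3}$ by b) of Section 6. Since $\chi(\beta) \neq 0$, Theorem 3.1 shows that $m_{q}$ divides $|S|/\theta(1)$.

\medskip
\noindent {\bf Proof of Theorem A:} Codegrees are unchanged by inflation. By induction on $|G|$, we may therefore suppose that every minimal normal subgroup of $G$ meets $\langle g \rangle$ non-trivially. In particular, distinct Abelian minimal normal subgroups have coprime orders. So the socle $N$ of $G$ is the direct product of all the minimal normal subgroups.

\medskip
Write $N=N_{1} \times \cdots \times N_{s}$, where each $N_{i}$ is either an Abelian minimal normal subgroup of $G$, or the product of a $\langle g \rangle$-orbit of non-Abelian simple factors. Let $l=l_{1}\cdots l_{s}$ generate $N \cap \langle g \rangle$, with $l_{i} \in N_{i}$. Then $g$ centralizes each $l_{i}$. We choose $\theta_{i} \in \Irr(N_{i})$, non-trivial if $l_{i} \neq 1$, such that
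$$o(l_{i})\,r(\theta_{i})\,\theta_{i}(1) \ \mbox{ divides } \ |N_{i}|.$$

\medskip
If $l_{i}=1$, we take the trivial character. If $l_{i} \neq 1$ and $N_{i}$ is Abelian, then $g$ fixes a non-identity element of $N_{i}$, so it fixes a non-trivial linear character, and we take that. Otherwise, let $\alpha \in {\rm Aut}(N_{i})$ be induced by $g$. Identifying $N_{i}$ with its group of inner automorphisms, we have $1 \neq l_{i} \in N_{i} \cap \langle \alpha \rangle$. Apply Lemma 4.2 to $N_{i}\langle \alpha \rangle$, with $Z=1$. If $g_{1}$ induces $\beta \in {\rm Aut}(L_{1})$, then $|L_{1} \cap \langle g_{1} \rangle|$ divides $|L_{1} \cap \langle \beta \rangle|$. So Lemma 7.1 provides a non-trivial character suitable for $g_{1}$, and Lemma 4.2 then provides $\theta_{i}$.

\medskip
Let $\theta=\theta_{1} \times \cdots \times \theta_{s}$ and $r=r(\theta)$. Then $o(l)\,r\,\theta(1)$ divides $|N|$. By Theorem B, applied to $g^{r}$, there is $\chi \in \Irr(G|\theta)$ whose degree divides $\theta(1)\,r\,[G:N\langle g \rangle]$. This in turn divides
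$$\frac{|N|}{o(l)}\,[G:N\langle g \rangle] = [G:\langle g \rangle].$$

\medskip
Each minimal normal subgroup $V$ of $G$ meets $\langle l \rangle$ non-trivially. Hence $l_{i} \neq 1$ for some $N_{i} \leq V$, and $V$ is not contained in $\ker\theta$. Thus $\chi$ is faithful, and $o(g)$ divides $|G|/\chi(1)={\rm cod}(\chi)$.

\medskip
\noindent {\bf Remark 7.2:} We have used the freedom to choose $\chi$ throughout. Wilde's conjecture concerns every irreducible character which does not vanish at $g$, and beyond Theorem 3.1 we make no claim about it.

\medskip
\begin{center} {\bf References} \end{center}

\noindent [1] Akhlaghi, Z., Pacifici, E. and Sanus, L., \emph{Element orders and codegrees of characters in non-solvable groups}, Journal of Algebra, {\bf 644}, (2024).

\medskip
\noindent [2] Bonnaf\'e, C., \emph{Sur les caract\`eres des groupes r\'eductifs finis \`a centre non connexe: applications aux groupes sp\'eciaux lin\'eaires et unitaires}, Ast\'erisque, {\bf 306}, (2006).

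\medskip
\noindent [3] Conway, J.H., Curtis, R.T., Norton, S.P., Parker, R.A. and Wilson, R.A., \emph{Atlas of Finite Groups}, Oxford University Press, (1985).

\medskip
\noindent [4] Digne, F. and Michel, J., \emph{Representations of Finite Groups of Lie Type}, Cambridge University Press, (1991).

\medskip
\noindent [5] Giannelli, E., \emph{Character codegrees and element orders in symmetric and alternating groups}, Journal of Algebra and its Applications, {\bf 23}, (2024).

\medskip
\noindent [6] Gorenstein, D., Lyons, R. and Solomon, R., \emph{The Classification of the Finite Simple Groups, Number 3}, American Mathematical Society, (1998).

\medskip
\noindent [7] Isaacs, I.M., \emph{Character Theory of Finite Groups}, Academic Press, (1976).

\medskip
\noindent [8] Isaacs, I.M., \emph{Element orders and character codegrees}, Archiv der Mathematik, {\bf 97}, (2011), 499-501.

\medskip
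\noindent [9] Kessar, R. and Malle, G., \emph{Quasi-isolated blocks and Brauer's height zero conjecture}, Annals of Mathematics, {\bf 178}, (2013), 321-384.

\medskip
\noindent [10] Madanha, S.Y., \emph{Codegrees and element orders of almost simple groups}, Communications in Algebra, {\bf 51}, (2023).

\medskip
\noindent [11] Navarro, G., \emph{Characters and Blocks of Finite Groups}, Cambridge University Press, (1998).

\medskip
\noindent [12] Navarro, G., \emph{Actions and characters in blocks}, Journal of Algebra, {\bf 275}, (2004), 471-480.

\medskip
\noindent [13] Qian, G., \emph{A note on element orders and character codegrees}, Archiv der Mathematik, {\bf 97}, (2011), 99-103.

\medskip
\noindent [14] Qian, G., \emph{Element orders and character codegrees}, Bulletin of the London Mathematical Society, {\bf 53}, (2021), 820-824.

\medskip
\noindent [15] Robinson, G.R., \emph{A generalized character related to the $p$-local structure and representation theory of a finite group}, arXiv preprint, (May 2025).

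\medskip
\noindent [16] Schur, I., \emph{\"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen}, Journal f\"ur die reine und angewandte Mathematik, {\bf 139}, (1911), 155-250.

\medskip
\noindent [17] Serre, J.-P., \emph{Linear Representations of Finite Groups}, Springer, (1977).

\medskip
\noindent [18] Wilde, T., \emph{Orders of elements and zeros and heights of characters in a finite group}, arXiv preprint, (2006).

\end{document}
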